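\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathsf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\negn}{O(n^{-\infty})}
\newcommand{\negk}{O(k^{-\infty})}
\DeclareMathOperator{\Cov}{Cov}
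\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Edgeworth expansions for blocks estimators\\ and the Hill estimator: PoT framework}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the laws of disjoint and sliding blocks estimators of cluster indices beyond the central limit theorem. For a rapidly mixing, regularly varying time series we obtain Edgeworth expansions of every order in powers of $k^{-1/2}$, where $k$ is the number of exceedances. The threshold may be deterministic or an order statistic. Neither a Markov structure nor a conditional Cram\'er condition is needed. For the Hill estimator we express the first correction through the cluster measure. It contains a bias of order $1/k$ caused by clustering, and it leads to second-order accurate confidence bounds. The proofs rest on a factorization of the characteristic function which, because exceedances are rare, remains valid at high frequencies.
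\end{abstract}

\tableofcontents

\section{Introduction}
Let $X=\{X_j,j\in\Z\}$ be a stationary time series in $\R^d$ that is regularly varying with index $\alpha$. Its large values arrive in clusters, whose features are summarized by the cluster indices
\[
\nu^*(H)=\lim_{n\to\infty}\frac{\E[H(X_{1,r}/u_n)]}{rw_n},\qquad w_n=\pr(|X_0|>u_n).
\]
Here $X_{i,j}=(X_i,\dots,X_j)$, $u_n$ is a high threshold, $r=r_n$ is a block length and $H$ is a cluster functional. The choice $H(x)=\one\{\sup_j|x_j|>1\}$ gives the candidate extremal index, and $H(x)=\sum_j\log_+|x_j|$ gives $\gamma=1/\alpha$. We work in the Peaks-over-Threshold (PoT) framework, $rw_n\to0$.

Put $k=nw_n$ and cut $\{1,\dots,n\}$ into blocks $I_1,\dots,I_m$ of length $r$, the last one possibly shorter. The disjoint and the sliding blocks statistics at a threshold $u$ are
\begin{equation}\label{eq:stat}
\sum_{j=1}^m H(X_{I_j}/u)\qquad\text{and}\qquad \frac1r\sum_{i=1}^{n-r+1}H(X_{i,i+r-1}/u).
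\end{equation}
Divided by $k$, they estimate $\nu^*(H)$. In applications $u$ is the $(k+1)$th largest of $|X_1|,\dots,|X_n|$. For the logarithmic functional the disjoint version is then the Hill estimator $\hat\gamma$.

The first-order theory is well developed. Asymptotic normality is proved in \cite{Hsing,Drees} for the Hill estimator, in \cite{DR} and \cite[Chapter 10]{KS} for disjoint blocks, and in \cite{DN,CiK} for sliding blocks. Bootstrap consistency is studied in \cite{JK}. Chen and Kulik \cite{CK}, whose paper is our starting point, explain why the two statistics in \eqref{eq:stat} share a Gaussian limit. They expand the difference of the two into contributions of internal and boundary clusters.

These results do not say how accurate the Gaussian approximation is, or how to improve it. The question matters because the effective sample size $k$ is usually small. For independent data it is answered by the Edgeworth expansions for the Hill estimator in \cite{CP,CPe,HS}, which use representations of order statistics that are lost under dependence. For ordinary sums of dependent variables, expansions are available under an approximate Markov property and a conditional Cram\'er condition \cite{GH,Lahiri}, under spectral assumptions \cite{FL}, or for Bernoulli shifts \cite{JWZ}. A Berry--Esseen bound for central sample quantiles is given in \cite{LS}. These theorems do not cover summands that vanish with probability tending to one. We know of no Edgeworth expansion for the Hill estimator, or for the statistics \eqref{eq:stat}, under general mixing conditions.

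\paragraph{The goal of the paper.} We provide such expansions, to every order, for deterministic thresholds (Theorem~\ref{thm:D}) and for order statistics (Theorem~\ref{thm:O}). For the Hill estimator, under the conditions of Theorem~\ref{thm:hill}, the first correction is
\begin{equation}\label{eq:intro}
\pr\Big(\frac{\sqrt k(\hat\gamma-\nu_n)}{\sigma_n}\le x\Big)=\Phi(x)-\frac{\varphi(x)}{\sqrt k}\Big\{\frac{1-\varsigma}{2\sqrt\varsigma}+\frac{\kappa}{6\sigma^3}(x^2-1)\Big\}+o(k^{-1/2}).
\end{equation}
Here $\nu_n$ and $\sigma_n^2$ are the pre-asymptotic centering and variance, $\varsigma$ is the expected number of exceedances of the tail process, $\sigma^2=\gamma^2\varsigma$, and $\kappa$ is given by \eqref{eq:mukappa}. For independent data $\varsigma=1$ and $\kappa=2\sigma^3$, which gives the known formula. A Studentized version yields one-sided confidence bounds with coverage error $o(k^{-1/2})$.

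\subsection{Probabilistic tools for Edgeworth expansions}
\paragraph{Factorization.} The usual obstacle is the characteristic function at high frequencies. If $V_j$ is the contribution of the $j$th block, then $\ee^{\ii tV_j}-1$ vanishes unless that block contains an exceedance. It is therefore small in mean \emph{uniformly in $t$}. We expand in these differences and obtain a product formula with an error smaller than any power of $n$. Removing terms one at a time is an idea of Tikhomirov \cite{Tik}. The product formula is modelled on that of Heinrich \cite{Hei} for finitely dependent variables, which \v Cekanavi\v cius and Vellaisamy \cite{CV} apply to rare events. Rarity serves as a small parameter in a similar way in \cite{KL}.

\paragraph{The cluster that sets the threshold.} An order statistic is one of the observations, and it has a cluster of its own. We condition on its value and show that this multiplies the characteristic function by a smooth factor. This factor enters the constant term in \eqref{eq:intro}.

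\paragraph{Sliding vs.\ disjoint blocks.} We charge each window to the block that contains its first exceedance. The analysis of internal clusters from \cite{CK} then puts both statistics in one class. For non-lattice functionals and a deterministic threshold they have the same correction of order $k^{-1/2}$.

\subsection{Structure of the paper}
Section~\ref{sec:prel} lists the assumptions. Section~\ref{sec:local} writes the statistics as sums of local arrays. The results are in Section~\ref{sec:main}. Section~\ref{sec:fact} proves the factorization, Section~\ref{sec:inv} inverts it, and Section~\ref{sec:first} computes the first correction.

\subsection{What is missing?}
We assume moments of all orders for the cluster functional (not for $X$) and very fast mixing. We have not looked for the weakest conditions for a given order. As in \cite{CK}, functionals must vanish around zero. The expansions are centered at pre-asymptotic values, so they do not remove the usual threshold bias. The closed form of the first correction for an order statistic threshold needs some regularity in the threshold. We reduce this to bias conditions of the usual kind for the Hill estimator only. For the sliding version of an integer-valued functional we obtain a Berry--Esseen bound, but no correction term.

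\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
Throughout, $k=nw_n\to\infty$, $r\to\infty$ and
\[
p:=rw_n\to0,\qquad h:=k^{-1/2},\qquad m=\lceil n/r\rceil\sim k/p .
\]
We write $\negn$ for a quantity that is $O(n^{-K})$ for every $K$, and similarly $\negk$. Constants $c,C>0$ do not depend on $n$, on the block or on the level $s$ introduced below. The standard normal distribution function and density are $\Phi$ and $\varphi$, and $\varphi_\Sigma$ is the $N(0,\Sigma)$ density.

For a sequence $x$ tending to zero at $\pm\infty$, let $x^*=\sup_j|x_j|$ and $\cE(x)=\sum_j\one\{|x_j|>1\}$. Let $\cL(x)$ be the length of the shortest integer interval containing all $j$ with $|x_j|>1$. Finite vectors are padded with zeros. We treat two settings.

\begin{itemize}
\item[(D)] \textbf{Deterministic threshold.} There is one level, $s=1$. We put $u_n(1)=u_n$ and $\mathcal S=J_n=\{1\}$.
\item[(O)] \textbf{Order statistic.} Here $k$ is an integer, the distribution function $F$ of $|X_0|$ is continuous, and $\pr(|X_0|=|X_j|)=0$ for $j\ne0$. We put
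\[
u_n(s)=F^{\leftarrow}(1-sw_n),\qquad \mathcal S=[1/2,2],\qquad J_n=[1-k^{-1/3},1+k^{-1/3}].
\]
The variables $S_i=(1-F(|X_i|))/w_n$ are uniform on $(0,n/k)$, and $u_n(S_i)=|X_i|$ almost surely. If $\hat s$ is the $(k+1)$th smallest of $S_1,\dots,S_n$, then $u_n(\hat s)$ is the $(k+1)$th largest norm.
\end{itemize}
Let $T(s)$ be either statistic in \eqref{eq:stat} at $u=u_n(s)$. Let $N(s)$ count the $i\le n$ with $|X_i|>u_n(s)$, so that $\E N(s)=ks$. In setting (O) the estimator is $\hat\nu=T(\hat s)/k$.

\subsection{Tail process, anticlustering and cluster measure}
The tail process $Y$ is the limit in law of $X/u$ given $|X_0|>u$, as $u\to\infty$ \cite{BS}. We always assume the anticlustering condition of \cite{DH}: for all $a,b>0$,
\begin{equation}\label{eq:AC}
\lim_{\ell\to\infty}\limsup_{n\to\infty}\pr\Big(\max_{\ell\le|j|\le r}|X_j|>au_n\ \Big|\ |X_0|>bu_n\Big)=0.
\end{equation}
The cluster measure $\nu^*$ is homogeneous of degree $-\alpha$. For a shift-invariant $G$ vanishing on $\{x^*\le1\}$, it is given by $\nu^*(G)=\E[G(Y)\one\{\sup_{j<0}|Y_j|\le1\}]$. If $G$ is also bounded and $\nu^*$-almost everywhere continuous, then \cite[Theorem 6.2.5]{KS} gives
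\begin{equation}\label{eq:vague}
p^{-1}\E[G(X_{1,r}/u_n(s))]\to\nu^*(G),\qquad\text{uniformly in }s\in J_n .
\end{equation}
(Apply that theorem along an arbitrary sequence $s_n\in J_n$.) We have $\nu^*(\cE)=1$ and $\varsigma:=\nu^*(\cE^2)=\sum_j\pr(|Y_j|>1)$. We put
\[
\nu=\nu^*(H),\qquad W=H-\nu\cE,\qquad\sigma^2=\nu^*(W^2).
\]

\subsection{Functionals and dependence assumptions}
Let $\alpha_r$ and $\beta_r$ be the strong mixing and absolute regularity coefficients between $\sigma(X_j,j\le0)$ and $\sigma(X_j,j>r)$.

\begin{assumption}\label{ass}
The following conditions hold throughout the paper.
\begin{itemize}
\item[(i)] $H$ is measurable, shift invariant and $\nu^*$-almost everywhere continuous. It vanishes on $\{x^*\le1\}$ and depends only on the coordinates from the first exceedance of $1$ to the last.
\item[(ii)] There is a function $M_n$ of $X_{1,r}$ that dominates $|H(X_{i,j}/u_n(s))|$ for all $1\le i\le j\le r$ and $s\in\mathcal S$, with $\E M_n^q\le C_qp$ for every $q\geq1$. In setting (O) the same holds for $\cE$.
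\item[(iii)] In setting (D), $\alpha_r=\negn$. In setting (O), $\beta_r=\negn$.
\item[(iv)] In setting (D), $\nu^*(H^2)>0$. In setting (O), $\sigma^2>0$ and $\nu^*(\cE=1)>0$.
\end{itemize}
\end{assumption}

In setting (D), part (ii) is automatic for bounded $H$. Under geometric mixing, part (iii) holds whenever $r/\log n\to\infty$.

\begin{example}\label{ex:drift}
Suppose that $\beta_j=O(\ee^{-cj})$ and
\[
\pr(|X_j|>u\mid|X_0|>u)\le C(\ee^{-cj}+u^{-c}),\qquad j\ge1.
\]
By Markov's inequality, the second bound holds for any Markov chain with a geometric drift for the function $1+|x|^\delta$, $0<\delta<\alpha$. Take $k\le n^{1-c}$ and $r=\lceil\log^2n\rceil$. Then \eqref{eq:AC} and (iii) hold. Summing over the positions of the first and last exceedance gives, with $u=u_n(\max\mathcal S)$,
\[
\E\cL^q(X_{1,r}/u)\le Cp\sum_{j<r}(j+1)^q(\ee^{-cj}+u^{-c})\le C_qp .
\]
Regular variation gives $\E\log_+^q(X_{1,r}^*/u)\le C_qp$. So (ii) holds if $|H|$ is bounded by a polynomial in $\cL$ and $\log_+x^*$.
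\end{example}

\section{Local arrays}\label{sec:local}
Let $A_j(s)$ be the event that $I_j$ contains an exceedance of $u_n(s)$, and put $A_j=A_j(\max\mathcal S)$. Let $N_j(s)$ be the number of these exceedances. For disjoint blocks put $T_j(s)=H(X_{I_j}/u_n(s))$. For sliding blocks, let $T_j(s)$ be the part of the second expression in \eqref{eq:stat} that comes from windows whose first exceedance lies in $I_j$. In both cases $T(s)=\sum_jT_j(s)$.

\begin{definition}
Fix an integer $R\ge1$, and call $j$ \emph{inner} if $R+1<j<m-R-1$. Let $\sH$ be a vector of functionals satisfying Assumption~\ref{ass}(i). Random vectors $V_j(s)$, $j\le m$, $s\in\mathcal S$, form a \emph{local array} with range $R$ and limit $\sH$ if:
\begin{itemize}
\item[(a)] $V_j(s)$ is a measurable function of $s$ and of the blocks $X_{I_i}$, $|i-j|\le R$, and it vanishes outside $A_j(s)$;
\item[(b)] $|V_j(s)|\le\bar V_j$ for all $s\in\mathcal S$, where $\E\bar V_j^q\le C_qp$ for every $q\geq1$;
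\item[(c)] for each $\delta>0$, $\pr(|V_j(s)-\sH(X_{I_j}/u_n(s))|>\delta)=o(p)$, uniformly over inner $j$ and $s\in J_n$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(i)] $\pr(A_i\cap A_j)=o(p)$, uniformly in $i\ne j$.
\item[(ii)] $(T_j)$ is a local array with range $1$ and limit $H$. In setting (O), $(N_j)$ is one with limit $\cE$.
\item[(iii)] Linear combinations of scalar local arrays with convergent coefficients are local arrays, and so are the products $V_jV_j'$ and $V_j\sum_{|i-j|\le3}V_i'$. Their limits are the corresponding combinations and products of limits.
\item[(iv)] If $g$ is continuous with polynomial growth and $g(0)=0$, then $p^{-1}\E g(V_j(s))\to\nu^*(g(\sH))$, uniformly over inner $j$ and $s\in J_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For non-adjacent blocks the probability is at most $4p^2+\alpha_r$. Given an exceedance at time $0$, the probability of another one in $(r,2r]$ is at most $2p+\alpha_r/w_n=o(1)$. So \eqref{eq:AC} extends to the range $2r$. Two adjacent blocks therefore contain exceedances at distance at least $\ell$ with probability at most $\delta_\ell p+o(p)$, where $\delta_\ell\to0$. Outside this event, $A_j\cap A_{j+1}$ forces an exceedance within distance $\ell$ of the common boundary. This has probability $O(\ell w_n)=o(p)$.

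(ii) Only the sliding case needs an argument. At most $2r$ windows meet $I_j$, which gives (a) and, by Minkowski's inequality, (b). Suppose that the neighbours of $I_j$ contain no exceedance and that the cluster in $I_j$ has length at most $\ell$. Then between $r-\ell$ and $r$ windows contain the whole cluster, and at most $2\ell$ contain only a part of it. So $T_j$ differs from $H(X_{I_j}/u_n(s))$ by at most $3\ell/r$ times a copy of $M_n$. With the proof of (i), this gives (c).

(iii) Property (b) follows from H\"older's inequality. For (c), use (i) to discard the terms $i\ne j$, and (b) to restrict to bounded values.

(iv) For bounded, uniformly continuous $g$ this follows from (c) and \eqref{eq:vague}. Property (b) allows truncation in the general case.
\end{proof}

We call a local array \emph{non-degenerate} if $\nu^*(\sH\sH^\top)$ is positive definite and the array is scalar in setting (D), or a pair with second coordinate $N_j$ in setting (O). By Assumption~\ref{ass}(iv), the arrays $V_j=T_j$ in (D) and $V_j=(T_j,N_j)$ in (O) are non-degenerate. Frequencies are written $t=\tau$ in (D) and $t=(\tau,\omega)$ in (O).

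\begin{definition}
Let $b_n\in(0,\infty]$ be bounded away from zero, and let $\cT_n=\{|\tau|\le b_n,\ |\omega|\le\pi\}$. A non-degenerate array satisfies $\cC(b_n)$ if for each $\delta>0$ there is $c>0$ such that, for large $n$,
\[
\E[1-\cos\langle t,V_j(s)\rangle]\ge cp\qquad(t\in\cT_n,\ |t|\ge\delta,\ j\text{ inner},\ s\in J_n).
\]
The array, or the functional $H$, is \emph{non-lattice} if $\nu^*(1-\cos\langle t,\sH\rangle)>0$ whenever $\tau\ne0$.
\end{definition}

This is an unconditional condition on the contribution of a single block. For constant $b_n$ it can be read off the cluster measure.

\begin{lemma}\label{lem:C}
Every non-degenerate array satisfies $\cC(b)$ for some constant $b>0$. A non-lattice one satisfies $\cC(b)$ for every constant $b$. If $H(x)=\one\{x^*>1\}$, then $\cC(\pi)$ holds in setting (D), and it holds in setting (O) if $\nu^*(\cE=2)>0$.
\end{lemma}

\begin{proof}
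By Lemma~\ref{lem:local}(iv) and equicontinuity, $p^{-1}\E[1-\cos\langle t,V_j\rangle]$ converges locally uniformly to the continuous function $\nu^*(1-\cos\langle t,\sH\rangle)$. It is enough that this function be positive on $\cT_n\setminus\{0\}$. It is positive near the origin by non-degeneracy. In setting (O) it is positive for $\tau=0$ and $0<|\omega|\le\pi$, since $\nu^*(\cE=1)>0$. This proves the first two claims. For the last one, it vanishes only if $\tau\in2\pi\Z$ in setting (D), and only if $\tau+\omega$ and $\tau+2\omega$ lie in $2\pi\Z$ in setting (O).
\end{proof}

\section{Edgeworth expansions}\label{sec:main}
Let $V(s)=\sum_jV_j(s)$ and $f_s(t)=\E\ee^{\ii\langle t,V(s)\rangle}$. For a multi-index $a$, let $k\kappa_a(s)$ be the corresponding cumulant of $V(s)$. Let $k\Sigma(s)$ be its covariance matrix. In setting (O), introduce the Palm law and the coefficients $\pi_a(s)$ by
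\[
\pr^s=\frac1n\sum_{i=1}^n\pr(\,\cdot\mid S_i=s),\qquad f_s^\circ(t)=\E^s\ee^{\ii\langle t,V(s)\rangle},\qquad \pi_a(s)=\ii^{-|a|}\partial^a(f_s^\circ/f_s)(0).
\]
Thus $\pi_0=1$, and the first-order coefficients are the coordinates of $\E^sV(s)-\E V(s)$. In setting (D) put $\pi_0=1$ and $\pi_a=0$ for $a\neq0$. Define polynomials $P_{l,s}$ by the formal identity in $h$
\[
\Big(\sum_a\pi_a(s)\frac{h^{|a|}v^a}{a!}\Big)\exp\Big(\sum_{|a|\ge3}\kappa_a(s)\frac{h^{|a|-2}v^a}{a!}\Big)=1+\sum_{l\ge1}h^lP_{l,s}(v).
\]
The Edgeworth density of order $q$ is
\[
e_{q,s}=\Big(1+\sum_{l=1}^qh^lP_{l,s}(-\partial)\Big)\varphi_{\Sigma(s)} .
\]
We shall see that $\kappa_a(s)\to\nu^*(\sH^a)$ uniformly on $J_n$. In Theorems~\ref{thm:D} and~\ref{thm:O}, the constant $C$ does not depend on $(b_n)$.

\subsection{Deterministic threshold}
\begin{theorem}\label{thm:D}
Consider setting (D) and assume $\cC(b_n)$. For every integer $q\ge0$,
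\[
\sup_y\Big|\pr(T-\E T\le y\sqrt k)-\int_{-\infty}^ye_{q,1}(v)\dd v\Big|\le\frac C{b_n\sqrt k}+O(k^{-(q+1)/2}).
\]
If $T$ is integer valued and $\cC(\pi)$ holds, then
\[
\sup_{j\in\Z}\big|\sqrt k\,\pr(T=j)-e_{q,1}\big((j-\E T)/\sqrt k\big)\big|=O(k^{-(q+1)/2}).
\]
\end{theorem}

By Lemma~\ref{lem:C}, the Berry--Esseen bound $O(k^{-1/2})$ always holds. It is sharp, because the disjoint blocks statistic for the extremal index has atoms of that size. Taking $q=1$ and arbitrarily large constants $b$ gives the following comparison.

\begin{corollary}
In setting (D), let $H$ be non-lattice. Both the disjoint and the sliding blocks statistic satisfy, uniformly in $x$,
\[
\pr\Big(\frac{T-\E T}{\sqrt{\Var T}}\le x\Big)=\Phi(x)-\frac{\nu^*(H^3)}{6\nu^*(H^2)^{3/2}}\frac{(x^2-1)\varphi(x)}{\sqrt k}+o(k^{-1/2}).
\]
\end{corollary}

\subsection{Order statistic as threshold}
Since there are no ties, $\hat s=S_i$ if and only if $N(S_i)=k$. Summing over $i$ gives, for non-negative $g$,
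\begin{equation}\label{eq:palm}
\E g(\hat s,T(\hat s))=k\int\E^s[g(s,T(s));\,N(s)=k]\dd s .
\end{equation}
The joint law of the threshold and the estimator is therefore described by
\[
D_s(y)=k\,\pr^s\big(T(s)-\E T(s)\le y\sqrt k,\ N(s)=k\big).
\]
From now on $z=\sqrt k(1-s)$. Put $G_{q,s}(y)=\sqrt k\int_{-\infty}^ye_{q,s}(v,z)\dd v$.

\begin{theorem}\label{thm:O}
Consider setting (O) and assume $\cC(b_n)$. Then $\pr(\hat s\notin J_n)=\negk$. For every integer $q\ge0$ and every $\epsilon>0$,
\[
\int_{J_n}\sup_y|D_s(y)-G_{q,s}(y)|\dd s\le\frac C{b_n\sqrt k}+O(k^{-(q+1)/2+\epsilon}).
\]
In particular, with the same error and uniformly in $x$, $\pr(\hat\nu\le x)$ is approximated by $\int_{J_n}G_{q,s}\big((kx-\E T(s))/\sqrt k\big)\dd s$. If $T$ is integer valued and $\cC(\pi)$ holds, then
\[
\int_{J_n}\sup_{j\in\Z}\Big|k\,\pr^s(T(s)=j,N(s)=k)-e_{q,s}\Big(\frac{j-\E T(s)}{\sqrt k},z\Big)\Big|\dd s=O(k^{-(q+2)/2+\epsilon}).
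\]
\end{theorem}

The theorem needs no bias condition and no smoothness in the threshold. To evaluate the integral over $s$ in closed form, we measure how far the first two moments are from being proportional to $s$. Put
\[
\nu_n=\E T(1)/k,\qquad U_j=T_j-\nu_nN_j,\qquad U=T-\nu_nN,\qquad\pi_U(s)=\E^sU(s)-\E U(s).
\]
Then $U(\hat s)=k(\hat\nu-\nu_n)$. Let $k\Gamma(s)$ be the covariance matrix of $(U(s),N(s))$, and let $\sigma_n^2=\Gamma_{11}(1)$. We have $\nu_n\to\nu$ and $\sigma_n\to\sigma$. For a constant $\varpi$, define
\begin{equation}\label{eq:rho}
\rho_n=\sup_{s\in J_n}\frac{h|\E U(s)|+|\Gamma(s)-s\Gamma(1)|+\big|\int_1^s(\pi_U(v)-\varpi)\dd v\big|}{|s-1|+h}.
\end{equation}
The constant $\varpi$ plays the role of the mean contribution of the cluster that sets the threshold. Let
\begin{equation}\label{eq:mukappa}
\mu=\varpi-\nu^*(W\cE),\qquad\kappa=\nu^*(W^3)-3\sigma^2\nu^*(W\cE).
\end{equation}
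For Studentization we use
\[
\hat U_j=T_j(\hat s)-\hat\nu N_j(\hat s),\qquad\hat\sigma^2=\frac1k\sum_{|i-j|\le3}\hat U_i\hat U_j .
\]
The off-diagonal products account for boundary clusters. We shall see that $\pr(\hat\sigma^2\le0)=\negk$ under the conditions of part (iii) below.

\begin{theorem}\label{thm:first}
Consider setting (O).
\begin{itemize}
\item[(i)] $\sup_x|\pr(\sqrt k(\hat\nu-\nu_n)\le x\sigma_n)-\Phi(x)|\le C(1+\rho_n)k^{-1/2}$.
\item[(ii)] If $\rho_n\to0$ and $H$ is non-lattice, then uniformly in $x$,
\[
\pr\big(\sqrt k(\hat\nu-\nu_n)\le x\sigma_n\big)=\Phi(x)-\frac{\varphi(x)}{\sqrt k}\Big\{\frac\mu\sigma+\frac{\kappa(x^2-1)}{6\sigma^3}\Big\}+o(k^{-1/2}).
\]
If $\rho_n\to0$, $T$ is integer valued and $\cC(\pi)$ holds, this is true uniformly over those $x$ for which $k\nu_n+x\sigma_n\sqrt k\in\Z+\frac12$.
\item[(iii)] If $\rho_n\to0$ and $H$ is non-lattice, then locally uniformly in $x$,
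\[
\pr\big(\sqrt k(\hat\nu-\nu_n)\le x\hat\sigma\big)=\Phi(x)-\frac{\varphi(x)}{\sqrt k}\Big\{\frac\mu\sigma-\frac{\kappa(2x^2+1)}{6\sigma^3}\Big\}+o(k^{-1/2}).
\]
\end{itemize}
\end{theorem}

\subsection{The Hill estimator}
Take $H(x)=\sum_j\log_+|x_j|$ and disjoint blocks, so that $\hat\nu=\hat\gamma$. The estimator does not depend on $r$, which may be chosen to satisfy the assumptions. Suppose that $F$ has a positive continuous derivative near infinity, and that
\begin{equation}\label{eq:mises}
\mathsf a(u)=\frac{1-F(u)}{uF'(u)}-\gamma\qquad\text{satisfies}\qquad\mathsf a_n:=\sup_{u\ge u_n(2)}|\mathsf a(u)|=o(k^{-1/2}).
\end{equation}
This is the von Mises form of the usual bias condition. We shall also use
\begin{equation}\label{eq:cov}
\Gamma(s)-s\Gamma(1)=o(|s-1|+k^{-1/2}),\qquad\text{uniformly on }J_n.
\end{equation}
It holds, for instance, if the covariance matrix of $(T(s),N(s))/\sqrt k$ is within $o(k^{-1/2})$ of $s$ times its limit. That is the same kind of bias condition, imposed on second moments.

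\begin{theorem}\label{thm:hill}
Consider the Hill estimator in setting (O), and assume \eqref{eq:mises}.
\begin{itemize}
\item[(i)] Condition $\cC(\infty)$ holds, so Theorem~\ref{thm:O} gives expansions of every order. Moreover $|\nu_n-\gamma|\le\mathsf a_n$ and $\sigma^2=\gamma^2\varsigma$. The distance in Theorem~\ref{thm:first}(i) is $O(k^{-1/2+\epsilon})$ for every $\epsilon>0$.
\item[(ii)] Under \eqref{eq:cov}, $\rho_n\to0$ for the value of $\varpi$ that gives $\mu=\gamma(1-\varsigma)/2$. Hence \eqref{eq:intro} and Theorem~\ref{thm:first}(iii) hold.
\item[(iii)] Put $\hat\mu=(\hat\gamma-\hat\sigma^2/\hat\gamma)/2$ and $\hat\kappa=k^{-1}\sum_j\hat U_j^3-3\hat\sigma^2k^{-1}\sum_j\hat U_jN_j(\hat s)$. Under \eqref{eq:cov}, for every $x$,
\[
\pr\bigg(\nu_n\ge\hat\gamma-\frac{\hat\sigma x}{\sqrt k}-\frac1k\Big\{\hat\mu-\frac{\hat\kappa(2x^2+1)}{6\hat\sigma^2}\Big\}\bigg)=\Phi(x)+o(k^{-1/2}).
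\]
If $\mathsf a_n=o(1/k)$, then $\nu_n$ can be replaced by $\gamma$.
\end{itemize}
\end{theorem}

The term $\mu/k$ is a bias due to clustering alone. It is present even if the marginal law is exactly Pareto.

\begin{example}
Consider the MMA(1) process $X_j=\xi_j\vee c\xi_{j+1}$ used in \cite{CK}, with $0<c<1$ and independent Pareto($\alpha$) innovations. Put $\lambda=c^\alpha$. Example~\ref{ex:drift} applies, and $\nu^*(\cE=1)=(1-\lambda)/(1+\lambda)$. We have $\mathsf a(u)=O(u^{-\alpha})$ and
\[
\pr(X_0>u,X_1>v)=((u/c)\vee v)^{-\alpha}+O((uv)^{-\alpha}).
\]
Integrating this shows that the normalized covariances have error $O(k/n)$. So \eqref{eq:mises} and \eqref{eq:cov} hold whenever $k=o(n^{2/3})$. The cluster measure is the image of $(1+\lambda)^{-1}\alpha x^{-\alpha-1}\dd x$ under $x\mapsto(cx,x)$, and therefore
\[
\sigma^2=\gamma^2\frac{1+3\lambda}{1+\lambda},\qquad\mu=-\frac{\gamma\lambda}{1+\lambda},\qquad\kappa=\gamma^3\Big\{\frac{2+14\lambda}{1+\lambda}-\frac{6\lambda\log\lambda}{(1+\lambda)^2}\Big\}.
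\]
\end{example}

\section{Proofs I - Factorization of the characteristic function}\label{sec:fact}
In this section $(V_j)$ is any local array, with range $R$ and limit $\sH$. Estimates are uniform in $s\in J_n$, and $s$ is often omitted. A frequency $t$ is \emph{admissible} if $|t|\le h$. If the array is non-degenerate and satisfies $\cC(b_n)$, all $t\in\cT_n$ are admissible too.

\subsection{Grouping}
Merge $2R+1$ consecutive blocks into a group; the last group may be shorter. Within this section, $I_j$, $V_j$, $\bar V_j$, $N_j$, $A_j$ and $m$ refer to groups. If one group is left out, the terms on its two sides depend on observations separated by a full block.

By Lemma~\ref{lem:local}(i), two of the original terms in a group are both non-zero with probability $o(p)$. So Lemma~\ref{lem:local}(iv) holds for all but boundedly many groups, with the limit multiplied by $2R+1$. For a non-degenerate array satisfying $\cC(b_n)$, and all but boundedly many $j$, we get
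\begin{equation}\label{eq:cos}
\E[1-\cos\langle t,V_j\rangle]\ge cp(1\wedge|t|^2),\qquad t\in\cT_n.
\end{equation}
Indeed, for $|t|\le\delta$ with $\delta$ small, this follows from Taylor's formula and non-degeneracy. For $|t|\ge\delta$ it follows from $\cC(b_n)$.

Let $L=\lceil\log n\rceil$. There is $\eta=\eta_n\to0$ such that
\begin{equation}\label{eq:run}
\pr(A_j\cap\dots\cap A_{j+l-1})\le Cp\,\eta^{2(l-1)},\qquad1\le l\le L.
\end{equation}
For $l=2$ this is Lemma~\ref{lem:local}(i). For $l\ge3$, keeping every second event bounds the probability by $(Cp)^{\lceil l/2\rceil}+L\alpha_r$. Then use $\lceil l/2\rceil-1\ge(l-1)/4$ and $(L\alpha_r/p)^{1/(2L)}\to0$. Note that $C^L$ is bounded by a power of $n$, whereas $\eta^L=\negn$.

For functions of $t$ we use the Banach algebra norm
\[
\|g\|_q=\sum_{|a|\le q}\frac1{a!}\sup_t|\partial^ag(t)| .
\]
Put $Z_j=\ee^{\ii\langle t,V_j\rangle}$ and $\xi_j=Z_j-1$, with $V_j=0$ and $A_j=\emptyset$ for $j\notin\{1,\dots,m\}$. For a finite set $B$, multiplying out gives
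\begin{equation}\label{eq:xi}
\Big\|\prod_{j\in B}\xi_j\Big\|_q\le C_q2^{|B|}\Big(1+\sum_{j\in B}\bar V_j\Big)^q\prod_{j\in B}\one_{A_j}.
\end{equation}
Substituting $Z_i=1+\xi_i$ repeatedly gives
\begin{equation}\label{eq:peel}
Z_1\cdots Z_j=\sum_{l=0}^{L-1}(\xi_j\cdots\xi_{j-l+1})\,Z_1\cdots Z_{j-l-1}+(\xi_j\cdots\xi_{j-L+1})\,Z_1\cdots Z_{j-L}.
\end{equation}
Empty products equal one. In the $l$th term of the sum, the group $j-l$ is left out.

\subsection{Fixed level}
\begin{proposition}\label{prop:fact}
There are functions $\lambda_j(t)$ such that, with $\Lambda_s=\sum_j\log\lambda_j$, the following hold for every $q$ and all large $n$.
\begin{itemize}
\item[(i)] $\|\lambda_j-1\|_q\le C_qp$ and $\|\Lambda_s\|_q\le C_qk$.
\item[(ii)] $\E[Z_1\cdots Z_j]=\lambda_1\cdots\lambda_j+\negn$, uniformly in $j$ and in admissible $t$. In particular $f_s=\ee^{\Lambda_s}+\negn$ for such $t$.
\item[(iii)] If \eqref{eq:cos} holds, then $|\ee^{\Lambda_s(t)}|\le C\ee^{-ck(1\wedge|t|^2)}$ on $\cT_n$.
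\item[(iv)] For $a\ne0$, $\partial^a\Lambda_s(0)=\ii^{|a|}k\kappa_a(s)+\negn$ and $\kappa_a(s)\to\nu^*(\sH^a)$. Consequently $\E|V-\E V|^q\le C_qk^{q/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\zeta_{j,l}=\E[\xi_j\cdots\xi_{j-l+1}]$. By \eqref{eq:run}, \eqref{eq:xi} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:zeta}
\|\zeta_{j,l}\|_q\le C_qp\,2^ll^q\eta^{l-1},\qquad 1\le l\le L.
\end{equation}
Put $\lambda_j=1$ for $j\le0$, and define recursively
\[
\lambda_j=1+\sum_{l=1}^{L-1}\frac{\zeta_{j,l}}{\lambda_{j-1}\cdots\lambda_{j-l}} .
\]
If $\|\lambda_i-1\|_q\le1/2$ for all $i<j$, then $\|1/\lambda_i\|_q\le2$, and \eqref{eq:zeta} gives $\|\lambda_j-1\|_q\le C_qp\le1/2$. Induction proves (i). The same estimates give
\begin{equation}\label{eq:log}
\|\log\lambda_j-\zeta_{j,1}\|_q\le C_qp(\eta+p)=o(p).
\end{equation}
Since $\lambda_j(-t)=\overline{\lambda_j(t)}$, the real part of $\log\lambda_j-\zeta_{j,1}$ is even. It also vanishes at the origin. Hence, for all $t$,
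\begin{equation}\label{eq:mod}
\log|\lambda_j(t)|\le-\E[1-\cos\langle t,V_j\rangle]+o(p)(1\wedge|t|^2).
\end{equation}
This proves (iii). It also shows that $|\lambda_i\cdots\lambda_j|\le C$ for all $i\le j$ and all admissible $t$.

Write $\phi_j=\E[Z_1\cdots Z_j]$ and take expectations in \eqref{eq:peel}. For bounded complex variables separated by a block, the covariance is at most $16\alpha_r$ times the product of the sup norms. Therefore, for all $t$,
\[
\phi_j=\phi_{j-1}+\sum_{l=1}^{L-1}\zeta_{j,l}\phi_{j-l-1}+\varepsilon_j,\qquad|\varepsilon_j|\le C2^L(\alpha_r+\eta^{2(L-1)})=\negn.
\]
Let $\delta_j=\phi_j-\lambda_j\phi_{j-1}$, so that $\delta_j=0$ for $j\le0$. By telescoping,
\[
\frac{\phi_{j-1}}{\lambda_{j-1}\cdots\lambda_{j-l}}-\phi_{j-l-1}=\sum_{i=1}^l\frac{\delta_{j-i}}{\lambda_{j-i}\cdots\lambda_{j-l}} .
\]
It follows that
\[
|\delta_j|\le|\varepsilon_j|+\sum_l|\zeta_{j,l}|\,l2^l\max_{i<j}|\delta_i|\le|\varepsilon_j|+\tfrac12\max_{i<j}|\delta_i|,
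\]
and so $\max_j|\delta_j|=\negn$. Part (ii) now follows from
\[
\phi_j-\lambda_1\cdots\lambda_j=\sum_{i\le j}\delta_i\lambda_{i+1}\cdots\lambda_j .
\]

On the ball $|t|\le h$, the function $f_s-\ee^{\Lambda_s}$ is $\negn$, and each of its derivatives is bounded by a power of $n$. Comparing derivatives with finite differences of step $n^{-K}$, for arbitrarily large $K$, shows that its derivatives at zero are $\negn$. The derivatives of a logarithm at zero are polynomials in those of the function, so the first claim of (iv) follows. The convergence of $\kappa_a$ follows from \eqref{eq:log} and Lemma~\ref{lem:local}(iv). Central moments are polynomials in the cumulants of order at least two, which gives the last claim.
\end{proof}

\subsection{Conditioning on the level}
\begin{proposition}\label{prop:palm}
In setting (O) there are functions $\Psi_s(t)$ such that, for all $q,K\geq1$ and all $a$:
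\begin{itemize}
\item[(i)] $\int_{J_n}\|\Psi_s\|_q^K\dd s=O(1)$;
\item[(ii)] $\int_{J_n}|f_s^\circ(t)-\Psi_s(t)f_s(t)|\dd s=\negn$, uniformly in admissible $t$;
\item[(iii)] $\int_{J_n}|\partial^a\Psi_s(0)-\ii^{|a|}\pi_a(s)|\dd s=\negn$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\lambda_j'$ be the factors given by Proposition~\ref{prop:fact} when the groups are read from right to left. Fix $i\in I_j$. Apply \eqref{eq:peel} to the left of $j$, and its mirror image to the right:
\begin{gather*}
Z_1\cdots Z_m=\sum_{0\le l,l'<L}(Z_1\cdots Z_{j-l-2})\,\Xi_{j,l,l'}\,(Z_{j+l'+2}\cdots Z_m)+\text{remainder},\\
\Xi_{j,l,l'}=\xi_{j-l}\cdots\xi_{j-1}\,Z_j\,\xi_{j+1}\cdots\xi_{j+l'}.
\end{gather*}
For all $s\in\mathcal S$ simultaneously, the remainder is bounded by $C4^L$. It vanishes unless $A_{j-1}\cap\dots\cap A_{j-L}$ or $A_{j+1}\cap\dots\cap A_{j+L}$ occurs. By \eqref{eq:run}, it is dominated by a variable with mean $\negn$.

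Evaluate this identity at the random level $s=S_i$. Multiply by $g(S_i)$, where $|g|\le1$ and $g$ vanishes outside $J_n$, and take expectations. Each term involves three stretches of observations separated by full blocks, and the middle stretch contains $X_i$. Their joint law is within $2\beta_r$, in total variation, of the product of their laws. Under the product law we integrate out the two outer stretches with $S_i$ held fixed, and apply Proposition~\ref{prop:fact}(ii) to each. Now take the supremum over $g$, and recall that $S_i$ has density $k/n$. This gives
\begin{equation}\label{eq:two}
\int_{J_n}\big|\E[Z_1\cdots Z_m\mid S_i=s]-\psi_{i,s}\Pi_{j,s}\big|\dd s=\negn,
\end{equation}
where
\[
\Pi_{j,s}=\lambda_1\cdots\lambda_{j-1}\lambda'_{j+1}\cdots\lambda'_m,\qquad
\psi_{i,s}=\sum_{0\le l,l'<L}\frac{\E[\Xi_{j,l,l'}\mid S_i=s]}{\lambda_{j-l-1}\cdots\lambda_{j-1}\,\lambda'_{j+1}\cdots\lambda'_{j+l'+1}} .
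\]
The same computation at a fixed level gives $f_s=\psi^0_{j,s}\Pi_{j,s}+\negn$, where $\psi^0_{j,s}$ is defined like $\psi_{i,s}$ with unconditional expectations. The term $l=l'=0$ of $\psi^0_{j,s}$ is $1+O(p)$ in norm. The other terms sum to $O(p)$, as in \eqref{eq:zeta}. So $\|\psi^0_{j,s}-1\|_q\le C_qp$. With $j(i)$ the group containing $i$, define
\[
\Psi_s=\frac1n\sum_{i=1}^n\frac{\psi_{i,s}}{\psi^0_{j(i),s}} .
\]
Since $|\psi_{i,s}|$ is bounded by a power of $n$, \eqref{eq:two} gives (ii).

To prove (i), put
\[
\bar\Xi_{j,l,l'}=\Big(1+\sum_{v=j-l}^{j+l'}\bar V_v\Big)^q\prod_{\substack{j-l\le v\le j+l'\\ v\neq j}}\one_{A_v}.
\]
By \eqref{eq:xi},
\[
\|\Psi_s\|_q\le C\sum_{l,l'}4^{l+l'}\,\frac1n\sum_i\E[\bar\Xi_{j(i),l,l'}\mid S_i=s].
\]
Jensen's inequality, the Cauchy--Schwarz inequality and \eqref{eq:run} give
\begin{align*}
\int_{J_n}\Big(\frac1n\sum_i\E[\bar\Xi_{j(i),l,l'}\mid S_i=s]\Big)^K\dd s
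&\le\frac1k\sum_j\E[N_j(2)\,\bar\Xi_{j,l,l'}^K]\\
&\le C(l+l'+1)^{qK}\eta^{((l\vee l')-1)_+}.
\end{align*}
As $\eta\to0$, Minkowski's inequality yields (i).

Finally, $\int_{J_n}\|f_s^\circ-\Psi_sf_s\|_q\dd s$ is bounded by a power of $n$, by (i) and the moment bounds on $\bar V_j$. The finite difference argument, now in $L^1(\dd s)$, shows that the derivatives of $f_s^\circ-\Psi_sf_s$ at zero are $\negn$ in $L^1(J_n)$. The derivatives of $1/f_s$ at zero are bounded by powers of $n$. This gives (iii).
\end{proof}

By (i), (iii) and H\"older's inequality, for all $a$ and all $c,\epsilon>0$,
\begin{equation}\label{eq:pi}
\sqrt k\int_{J_n}|\pi_a(s)|\ee^{-cz^2}\dd s=O(k^\epsilon),\qquad\Big|\int_1^s|\pi_a(v)|\dd v\Big|\le C|s-1|^{1-\epsilon}+\negn .
\end{equation}

\begin{corollary}\label{cor:conc}
In setting (O), $\pr(\hat s\notin J_n)=\negk$. Let $B(s)$ be the sum of a scalar local array, and put $\bar B(s)=\E B(s)$. For all $q\geq1$ and $\epsilon>0$,
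\[
\int_{J_n}\E^s|B(s)-\bar B(s)|^{2q}\dd s=O(k^q),\qquad\pr\big(|B(\hat s)-\bar B(\hat s)|>k^{1/2+\epsilon}\big)=\negk .
\]
\end{corollary}

\begin{proof}
If $\hat s\notin J_n$, then $|N(s)-ks|\ge k^{2/3}$ at an endpoint of $J_n$. Proposition~\ref{prop:fact}(iv) gives the first claim. For integer $q$, Leibniz's rule gives
\[
\E^s(B-\bar B)^{2q}=\sum_a\binom{2q}a\pi_a(s)\,\E(B-\bar B)^{2q-a},
\]
and the moment bound follows. For the last claim use \eqref{eq:palm}, with $B$ in place of $T$, and Markov's inequality.
\end{proof}

\section{Proofs II - Fourier inversion}\label{sec:inv}
The proofs below apply to every non-degenerate local array satisfying $\cC(b_n)$. We use Esseen's inequality \cite[Chapter V]{Petrov} in the following form. Let $D$ be non-decreasing and bounded. Let $G$ be differentiable and of bounded variation, with the same limits as $D$ at $\pm\infty$. Then their Fourier--Stieltjes transforms satisfy, for every $b>0$,
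\begin{equation}\label{eq:esseen}
\sup|D-G|\le C\int_{-b}^b\frac{|\hat D(\tau)-\hat G(\tau)|}{|\tau|}\dd\tau+\frac{C\sup|G'|}b .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:O}]
The first claim is part of Corollary~\ref{cor:conc}. For the rest, we first prove a crude bound for $q\ge4$. We may assume that $b_n\le k^q$. Put
\[
\chi_s(\theta)=f_s^\circ(h\theta)\ee^{-\ii h\langle\theta,\E V(s)\rangle},\qquad
\hat e_{q,s}(\theta)=\ee^{-\theta^\top\Sigma(s)\theta/2}\Big(1+\sum_{l=1}^qh^lP_{l,s}(\ii\theta)\Big).
\]
The second function is the Fourier transform of $e_{q,s}$. Let $\delta=1/(6q+6)$. We claim that, uniformly in $\theta\in\sqrt k\,\cT_n$,
\begin{equation}\label{eq:chf}
\int_{J_n}|\chi_s(\theta)-\hat e_{q,s}(\theta)|\dd s\le Ch^q\one\{|\theta|\le k^\delta\}+\negk .
\end{equation}
By Propositions~\ref{prop:fact} and~\ref{prop:palm}, we may replace $f_s^\circ$ by $\Psi_s\ee^{\Lambda_s}$. If $|\theta|>k^\delta$, both terms are $\negk$ after integration. This follows from Proposition~\ref{prop:fact}(iii) and the positive definiteness of $\lim\Sigma(s)$. If $|\theta|\le k^\delta$, Taylor's formula gives
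\begin{multline*}
\Lambda_s(h\theta)-\ii h\langle\theta,\E V(s)\rangle\\
=-\tfrac12\theta^\top\Sigma(s)\theta+\sum_{3\le|a|\le q+2}\kappa_a(s)\frac{h^{|a|-2}(\ii\theta)^a}{a!}+O(h^{q+1}k^{(q+3)\delta}).
\end{multline*}
Expand the exponential and $\Psi_s(h\theta)$ to order $h^q$. The remainder is at most
\[
C\|\Psi_s\|_{q+1}h^{q+1}k^{3(q+1)\delta}=C\|\Psi_s\|_{q+1}h^q.
\]
Parts (i) and (iii) of Proposition~\ref{prop:palm} now give \eqref{eq:chf}.

Since $N(s)$ is integer valued with mean $ks$,
\[
\hat D_s(\tau)=\frac{\sqrt k}{2\pi}\int_{-\pi\sqrt k}^{\pi\sqrt k}\chi_s(\tau,\omega)\ee^{-\ii\omega z}\dd\omega,\qquad
\hat G_{q,s}(\tau)=\frac{\sqrt k}{2\pi}\int_\R\hat e_{q,s}(\tau,\omega)\ee^{-\ii\omega z}\dd\omega .
\]
Hence $\Delta_s=\hat D_s-\hat G_{q,s}$ satisfies $\int_{J_n}|\Delta_s(\tau)|\dd s\le Ch^{q-2}$ for $|\tau|\le b_n\sqrt k$.

Apply \eqref{eq:esseen} to $D_s$ and $G_{q,s}+\Delta_s(0)\Phi$, with $b=b_n\sqrt k$, and integrate over $s$. There are three contributions.
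\begin{itemize}
\item The range $k^{-q}\le|\tau|\le b$ contributes $O(h^{q-2}\log k)$.
\item For $|\tau|\le k^{-q}$, bound $|\Delta_s(\tau)-\Delta_s(0)|/|\tau|$ by the first absolute moments of $D_s$ and $G_{q,s}$. Their integral over $s$ is $O(k)$, by Corollary~\ref{cor:conc} and \eqref{eq:pi}. So this range contributes $O(h^{q-2})$.
\item By \eqref{eq:pi}, $\int_{J_n}\sup|G_{q,s}'|\dd s\le C$. So the last term of \eqref{eq:esseen} contributes $C/b+O(h^{q-2})$.
\end{itemize}
Altogether,
\[
\int_{J_n}\sup_y|D_s(y)-G_{q,s}(y)|\dd s\le\frac C{b_n\sqrt k}+O(h^{q-2}\log k).
\]
Now let $q\ge0$, and apply this bound with $q+4$ in place of $q$. By \eqref{eq:pi}, the term of order $l$ in $G_{q+4,s}$ contributes $O(h^lk^\epsilon)$ to the integral. Discarding the terms with $l>q$ proves the theorem in the general case.

In the integer-valued case, invert in both variables over $[-\pi\sqrt k,\pi\sqrt k]^2$. Then \eqref{eq:chf} bounds the integral in the statement by $O(h^{q-1})$ when $q\geq4$. The term of order $l$ in $e_{q,s}$ contributes $O(h^{l+1}k^\epsilon)$, and we conclude in the same way.
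\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Repeat the argument with $\Psi_s=1$, without the second coordinate and without the integral over $s$. Only Proposition~\ref{prop:fact} is used, so strong mixing suffices. All coefficients are bounded, so the discarded terms are $O(h^{q+1})$.
\end{proof}

\section{Proofs III - The first correction}\label{sec:first}
Write $\pi_N(s)=\E^sN(s)-ks$. Since there are no ties,
\[
N(s)(N(s)-1)=2\sum_{i:\,S_i<s}N(S_i).
\]
Taking expectations at the levels $s$ and $1$ gives
\begin{equation}\label{eq:piN}
\Gamma_{22}(s)-\Gamma_{22}(1)=(s-1)+2\int_1^s\pi_N(v)\dd v .
\end{equation}

\subsection{Standardized estimator}
\begin{proof}[Proof of Theorem~\ref{thm:first}(i) and (ii)]
Outside the integer-valued case, we use only that $(U_j)$ is a local array with limit $W$, and that $\rho_n$ is defined from it by \eqref{eq:rho}. Apply Theorem~\ref{thm:O} to $(U_j,N_j)$, with $q=1$ and a constant $b$ from Lemma~\ref{lem:C}. With $s=1-hz$, and up to an error $Ch/b+o(h)$,
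\begin{equation}\label{eq:start}
\pr(U(\hat s)\le x\sqrt k)\approx\int_{|z|\le k^{1/6}}\int_{-\infty}^{x-h\E U(s)}e_{1,s}(y,z)\dd y\dd z,
\end{equation}
where
\[
e_{1,s}=\varphi_{\Gamma(s)}-h\Big\{\pi_U(s)\partial_y+\pi_N(s)\partial_z+\sum_{|a|=3}\frac{\kappa_a(s)}{a!}\partial^a\Big\}\varphi_{\Gamma(s)} .
\]
Each of the three terms in the numerator of \eqref{eq:rho} is at most $h\rho_n(1+|z|)$. All the covariance matrices involved converge to one positive definite limit. Write $\Gamma=\Gamma(1)$. By \eqref{eq:pi}, each of the following steps changes the right side of \eqref{eq:start} by at most $Ch\rho_n+o(h)$, uniformly in $x$.
\begin{enumerate}
\item Remove the shift $h\E U(s)$.
\item In the leading term, replace $\Gamma(s)$ by $s\Gamma$. Then replace $\varphi_{s\Gamma}$ by
\[
\varphi_\Gamma-\frac{hz}2\big(\Gamma_{11}\partial_y^2+2\Gamma_{12}\partial_y\partial_z+\Gamma_{22}\partial_z^2\big)\varphi_\Gamma ,
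\]
using the heat equation and Taylor's formula in $s$.
\item In the term of order $h$, replace $\Gamma(s)$ by $\Gamma$, and each $\kappa_a(s)$ by its limit.
\item Replace $\pi_U$ by $\varpi$, and $\pi_N$ by $(\Gamma_{22}-1)/2$. To justify this, integrate by parts in $z$. By \eqref{eq:rho} and \eqref{eq:piN}, the primitives in $z$ of the two differences are $O(\rho_n(1+|z|))$. The weights multiplying them have derivatives of order $\ee^{-cz^2}$.
\item Extend the integral over $z$ to $\R$.
\end{enumerate}
Let $g=\varphi_{\sigma_n^2}$. Then
\[
\int z\varphi_\Gamma\dd z=-\Gamma_{12}g',\qquad\int z\,\partial_z\varphi_\Gamma\dd z=-g,\qquad\int z\,\partial_z^2\varphi_\Gamma\dd z=0 .
\]
Terms that contain $\partial_z$ but no factor $z$ integrate to zero. Integration over $z$ therefore leaves the density
\[
g-h\Big\{(\varpi-\Gamma_{12})g'+\tfrac16\big(\nu^*(W^3)-3\Gamma_{11}\Gamma_{12}\big)g'''\Big\}.
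\]
Here $\Gamma_{11}\to\sigma^2$ and $\Gamma_{12}\to\nu^*(W\cE)$. Integrating over $y$ gives the expansion in (ii), with error at most $Ch(\rho_n+1/b)+o(h)$. This proves (i). If $H$ is non-lattice, then so is $W$. We can then take $b$ arbitrarily large, and (ii) follows.

In the integer-valued case, sum the local expansion of Theorem~\ref{thm:O} over those $j$ with $|j-\E T(s)|\le k^{1/2+\epsilon}$. The other values of $j$ contribute $\negk$, by Corollary~\ref{cor:conc}. The accumulated error is $O(k^{-1+2\epsilon})$. The midpoint rule turns the sum into an integral, with error $O(h^2)$ after integration over $s$. The linear change of variables from $(T,N)$ to $(U,N)$ then gives \eqref{eq:start} at the half-integer points, with error $o(h)$. The rest of the argument is unchanged.
\end{proof}

\subsection{Studentized estimator}
\begin{proof}[Proof of Theorem~\ref{thm:first}(iii)]
We linearize $\hat\sigma$, as is classical for independent data \cite{Hall}, and apply part (ii) to a perturbed array. Let $Q$, $Q'$ and $Q''$ be the sums over $|i-j|\le3$ of $U_iU_j$, $U_iN_j$ and $N_iN_j$. By Lemma~\ref{lem:local}(iii), they are sums of local arrays with limits $W^2$, $W\cE$ and $\cE^2$.

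Covariances at lags greater than three are $\negn$, by mixing and the moment bounds. All the means $\E U_j(s)$ are $O(p)$. The inner ones are equal to each other, so they are $O((|\E U(s)|+p)/m)$. Since $\E U(s)=o(1+|z|)$, it follows that
\begin{equation}\label{eq:Q}
\E Q(s)=k\Gamma_{11}(s)+o(1),\qquad\E Q'(s)=k\Gamma_{12}(s)+o(1+|z|).
\end{equation}
Fix a small $\epsilon>0$, and apply Corollary~\ref{cor:conc} to $N$, $U$, $Q$, $Q'$ and $Q''$. Outside an event of probability $\negk$, the quantities
\[
\hat s-1,\qquad U(\hat s)/k,\qquad Q(\hat s)/k-\sigma_n^2,\qquad Q'(\hat s)/k-\Gamma_{12}(1)
\]
are $O(k^{-1/2+\epsilon})$, and $Q''(\hat s)=O(k)$. At the level $\hat s$ we have $N=k$ and
\[
k\hat\sigma^2=Q-2(U/k)Q'+(U/k)^2Q''.
\]
Hence, outside the same event,
\[
\hat\sigma=\sigma_n+\frac{B(\hat s)}{2\sigma_nk}+O(k^{-1+2\epsilon}),\qquad B:=Q-\sigma_n^2N-2\Gamma_{12}(1)U .
\]
Let $x=x_n$ be a bounded sequence, and put $\tilde U=U-xhB/(2\sigma_n)$. Up to probability $\negk$, the event $\{U(\hat s)\le x\hat\sigma\sqrt k\}$ lies between the two events
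\[
\{\tilde U(\hat s)\le(x\pm Ck^{-1+2\epsilon})\sigma_n\sqrt k\}.
\]

The statistic $\tilde U$ is the sum of a local array with limit $W$. Its modulus \eqref{eq:rho} tends to zero, with the same $\varpi$. To see this, consider the three terms in turn.
\begin{itemize}
\item By \eqref{eq:Q}, $\E B(s)=o(\sqrt k(1+|z|))$. So $\E\tilde U(s)=o(1+|z|)$.
\item By Proposition~\ref{prop:fact}(iv), the covariance matrix changes by $xh$ times a fixed matrix, plus $o(h)$, uniformly on $J_n$.
\item By \eqref{eq:pi}, the integral of the Palm mean changes by $o(h)$.
\end{itemize}
Moreover,
\[
k^{-1}\Cov(U(1),B(1))\to\nu^*\big(W\{W^2-\sigma^2\cE-2\nu^*(W\cE)W\}\big)=\kappa .
\]
So $\tilde\sigma_n^2:=k^{-1}\Var\tilde U(1)=\sigma_n^2-xh\kappa/\sigma+o(h)$. Apply part (ii) to $\tilde U$ at the point
\[
\frac{x\sigma_n}{\tilde\sigma_n}+o(h)=x+\frac{h\kappa x^2}{2\sigma^3}+o(h),
\]
and expand $\Phi$. This gives the stated formula.
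\end{proof}

\subsection{The Hill estimator}
\begin{proof}[Proof of Theorem~\ref{thm:hill}]
\emph{Cram\'er condition.} For inner $j$, the event $\{N_j(s)=1\}$ has probability at least $cp$. On this event, $T_j(s)$ is the logarithm of the single scaled exceedance. By \eqref{eq:mises}, its sub-probability density is at most $Cp\,\ee^{-\alpha y/2}$ for $y>0$. If $|\tau|\ge\delta$, the set $\{y>0:1-\cos(\tau y+\omega)<\delta'\}$ has measure at most $C_\delta\sqrt{\delta'}$ under $\ee^{-\alpha y/2}\dd y$, whatever the value of $\omega$. Choosing $\delta'$ small gives
\[
\E[1-\cos(\tau T_j+\omega N_j)]\ge c_\delta p .
\]
Lemma~\ref{lem:C} covers small $\tau$. So $\cC(\infty)$ holds, and passing to the limit shows that $H$ is non-lattice.

\emph{Moments.} Let $g_n(v)=\gamma+\mathsf a(u_n(v))$. Then $-\partial_v\log u_n(v)=g_n(v)/v$, and hence
\[
T(s)=\int_0^sN(v)g_n(v)\frac{\dd v}v,\qquad\nu_n=\int_0^1g_n(v)\dd v,\qquad\E U(s)=k\int_1^s(g_n(v)-\nu_n)\dd v .
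\]
Thus $|\nu_n-\gamma|\le\mathsf a_n$ and $h\E U(s)=o(|s-1|)$. Differentiating $\nu^*(H^2(\cdot/u))=u^{-\alpha}\nu^*(H^2)$ at $u=1$ gives $\nu^*(H^2)=2\gamma\nu^*(H\cE)$. Therefore $\sigma^2=\gamma^2\varsigma$.

The path $T$ is continuous, and $N$ has unit jumps at the points $S_i$. Let $\pi_T(s)=\E^sT(s)-\E T(s)$, and write $[f]=f(s)-f(1)$. The product rule for $T^2$ and $TN$ gives
\begin{align}
[\Var T]&=2\int_1^s\Cov(T(v),N(v))\,g_n(v)\frac{\dd v}v,\label{eq:TT}\\
[\Cov(T,N)]&=\int_1^s\Var(N(v))\,g_n(v)\frac{\dd v}v+k\int_1^s\pi_T(v)\dd v.\label{eq:TN}
\end{align}
By \eqref{eq:pi}, \eqref{eq:piN}, \eqref{eq:TT} and \eqref{eq:TN}, the numerator of \eqref{eq:rho} is $O(|s-1|^{1-\epsilon})+\negn$. So $\rho_n=O(k^\epsilon)$ for every $\epsilon>0$, which completes the proof of (i).

\emph{Part (ii).} Since $\pi_U=\pi_T-\nu_n\pi_N$, the identities \eqref{eq:piN} and \eqref{eq:TN} give
\[
\int_1^s\pi_U(v)\dd v=[\Gamma_{12}]+\frac{\nu_n}2\big([\Gamma_{22}]+s-1\big)-\int_1^s\Gamma_{22}(v)g_n(v)\frac{\dd v}v .
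\]
Under \eqref{eq:cov}, the right side equals
\[
(s-1)\Big\{\nu^*(W\cE)+\frac{\gamma(1-\varsigma)}2\Big\}+o(|s-1|+h).
\]
Take $\varpi$ to be the expression in braces. Then $\rho_n\to0$ and $\mu=\gamma(1-\varsigma)/2$.

\emph{Part (iii).} The sums defining $\hat\sigma^2$ and $\hat\kappa$ are polynomials in $\hat\gamma-\nu_n$. Their coefficients are sums of local arrays evaluated at $\hat s$. Corollary~\ref{cor:conc} therefore shows that, outside an event of probability $\negk$, $(\hat\mu,\hat\sigma,\hat\kappa)$ lies within a deterministic $o(1)$ of $(\mu,\sigma,\kappa)$. Up to such an event, the event in (iii) lies between two events of the form
\[
\sqrt k(\hat\gamma-\nu_n)\le\hat\sigma\Big(x+h\Big\{\frac\mu\sigma-\frac{\kappa(2x^2+1)}{6\sigma^3}\Big\}\pm o(h)\Big).
\]
By Theorem~\ref{thm:first}(iii), both have probability $\Phi(x)+o(h)$. If $\mathsf a_n=o(1/k)$, replacing $\nu_n$ by $\gamma$ affects only the term $o(h)$.
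\end{proof}

\end{document}
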